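\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\title[Residual finiteness and dense growth rates]{A residually finite acylindrically hyperbolic Kazhdan group with dense growth rates}
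\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a residually finite, acylindrically hyperbolic group with Kazhdan's property $(T)$ whose exponential growth rates are dense in $[1,\infty)$. In particular, its exponential growth is non-uniform. The same holds for all its subgroups of finite index, and it can be chosen to contain any given countable residually finite group. It is an elementary matrix group over a direct limit of tensor algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and write $\gamma_G^S(\ell)$ for the size of a ball of radius $\ell$ in the associated word metric. The \emph{exponential growth rate} of the pair $(G,S)$ is
\[
  \omega(G,S)\defeq\lim_{\ell\to\infty}\gamma_G^S(\ell)^{1/\ell}.
\]
Letting $S$ vary, we obtain an invariant of the group,
\[
  \Xi(G)\defeq\{\omega(G,S)\mid S\text{ is a finite generating set of }G\}\subseteq[1,\infty).
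\]
One says that $G$ has \emph{non-uniform exponential growth} if $1$ lies in the closure of $\Xi(G)$ but not in $\Xi(G)$. Gromov~\cite{Gro81} asked whether this can happen, and Wilson~\cite{Wil04} found the first examples among groups acting on rooted trees. It cannot happen for hyperbolic groups, by Koubi~\cite{Kou98}, nor for relatively hyperbolic groups, by Xie~\cite{Xie07}. For a non-elementary hyperbolic group, Fujiwara and Sela~\cite{FS23} proved that $\Xi(G)$ is even well-ordered.

Sauer and Schesler~\cite{SS26a} recently produced an acylindrically hyperbolic Kazhdan group of non-uniform exponential growth. In~\cite{SS26b} they note that every countable group therefore embeds into a Kazhdan group of non-uniform exponential growth, which extends a theorem of Bartholdi and Erschler~\cite{BE15}. Their example comes from the small cancellation theorem of Minasyan and Osin~\cite{MO19}. It is a quotient of automorphism groups of free groups of arbitrarily large rank, so by~\cite{BV03} it has no finite quotient of order greater than~$2$.

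We strengthen their theorem in two directions. The group can be made residually finite, and its growth rates can be made to accumulate at every point of $[1,\infty)$.

\begin{introtheorem}\label{thm:main}
Every countable residually finite group embeds into a residually finite, acylindrically hyperbolic Kazhdan group $G$ such that $\Xi(H)$ is dense in $[1,\infty)$ for every subgroup $H\le G$ of finite index. In particular, $G$ and all its subgroups of finite index have non-uniform exponential growth.
\end{introtheorem}

Small cancellation quotients of Kazhdan groups offer no evident control over finite quotients, so we take quotients of rings instead. Our group is $\EL_2(R)$, where $R$ is the direct limit of a sequence of surjections between certain rings $R(F,N)$. These depend on a finite $\mathbb F_2$-algebra $F$, an integer $N$ and a fixed finitely generated perfect group $\Gamma$. They come with a projection $R(F,N)\to F$ and an embedding $\delta\colon\Gamma\to\EL_2(R(F,N))$; see Sections~\ref{sec:rings} and~\ref{sec:generators}. The growth rates are controlled by the following estimate.

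\begin{introtheorem}\label{thm:estimate}
Fix $\Gamma$ and $F$, a finite symmetric subset $\Omega\subseteq\Gamma$ and a number $\kappa>\omega(\langle\Omega\rangle,\Omega)$. There is a constant $C>0$ such that the following holds for all sufficiently large $N$. Every subgroup $H\le\EL_2(R(F,N))$ that contains the kernel of the projection to $\EL_2(F)$ has a finite generating set $S\supseteq\delta(\Omega)$ with
\[
  \omega(H,S)\le\kappa\cdot\exp(C/\log N).
\]
\end{introtheorem}

Acylindrical hyperbolicity of the limit follows from a criterion, Theorem~\ref{thm:criterion}, which only asks that one element behave like a free variable in each ring of the sequence. Non-commutativity is essential here: over commutative rings, and many others, the groups $\EL_n$ with $n\ge3$ are not acylindrically hyperbolic; see Ji and Ye~\cite{JY17}.

Several ingredients have precedents. Sauer and Schesler showed in~\cite[Theorem~D]{SS26b} that the infimal growth rates of $\EL_{2^n}$ over a fixed finitely generated ring tend to $1$. Like them, we place generators at distant points of a Schreier graph and count inverted orbits in the sense of Bartholdi and Erschler~\cite{BE12}. We use transpositions along a tree where they use Grigorchuk's group, and we cut words into segments in the manner of Hong and Kung~\cite{HK81}. Mapping one ring onto large matrix rings and passing to elementary groups is an idea of Kassabov~\cite{Kas07}. Mimura~\cite[Proposition~2.1]{Mim18} used elementary groups to embed countable residually finite groups into residually finite Kazhdan groups. The degree computations in Section~\ref{sec:criterion} are in the spirit of Cohn~\cite{Coh66}.

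\section{Background}\label{sec:background}

Throughout, $k\defeq\mathbb F_2$. Rings are associative unital $k$-algebras, and tensor products are taken over $k$. We write $\EL_n(R)\le\GL_n(R)$ for the subgroup generated by the elementary matrices.

\begin{theorem}[{Ershov--Jaikin-Zapirain~\cite[Theorem~1.1]{EJ10}}]\label{thm:EJ}
If $R$ is a finitely generated ring and $n\ge3$, then $\EL_n(R)$ has property $(T)$.
\end{theorem}

By Whitehead's lemma, $\diag(x,x^{-1})\in\EL_2(R)$ for every unit $x$. Hence
\begin{equation}\label{eq:whitehead}
  \diag([x,y],1)=\diag(x,x^{-1})\diag(y,y^{-1})\diag((yx)^{-1},yx)\in\EL_2(R)
\end{equation}
for all units $x,y$, where $[x,y]=xyx^{-1}y^{-1}$.

Every countable residually finite group embeds into a $2$-generated residually finite group~\cite{Wil80}. Every finitely generated residually finite group embeds into a finitely generated perfect branch group~\cite{KS24}. As branch groups are residually finite, these results combine as follows.

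\begin{theorem}[Wilson, Kionke--Schesler]\label{thm:perfect}
Every countable residually finite group embeds into a finitely generated, perfect, residually finite group.
\end{theorem}

Let $\mathbf Y$ be a collection of metric spaces, each isometric to $\R$. Suppose that a non-empty subset $\pi_Y(X)\subseteq Y$ is given for all distinct $X,Y\in\mathbf Y$, and put $d_Y(X,Z)\defeq\diam(\pi_Y(X)\cup\pi_Y(Z))$. The \emph{projection axioms} with constant $\Theta$ are:
\begin{enumerate}[label=(P\arabic*),start=0]
\item $\diam\pi_Y(X)\le\Theta$ for all $X\ne Y$.
\item For distinct $X,Y,Z$, at most one of $d_X(Y,Z)$, $d_Y(X,Z)$, $d_Z(X,Y)$ exceeds~$\Theta$.
\item For all $X,Z$, only finitely many $Y$ satisfy $d_Y(X,Z)>\Theta$.
\end{enumerate}

\begin{theorem}[{Bestvina--Bromberg--Fujiwara~\cite[Theorems~A and~B]{BBF15}}]\label{thm:BBF}
Suppose that the projection axioms hold and that a group $G$ acts isometrically on $\bigsqcup_{Y\in\mathbf Y}Y$, preserving the projections. Then the action extends to an isometric action on a quasi-tree in which every $Y\in\mathbf Y$ is isometrically embedded. The nearest point projections of these lines to one another have uniformly bounded diameter.
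\end{theorem}

Let $G$ act isometrically on a hyperbolic space with a base point $o$. A loxodromic element $g\in G$ is \emph{WPD} if for every $\epsilon>0$ there is $m$ such that only finitely many elements of $G$ move both $o$ and $g^mo$ by at most $\epsilon$.

\begin{theorem}[{Osin~\cite[Theorem~1.2]{Osi16}}]\label{thm:osin}
A group acting on a hyperbolic space with a loxodromic WPD element is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

Finally, we need a supply of growth rates.

\begin{lemma}\label{lem:dense}
There is a countable family of residually finite groups, each equipped with a finite symmetric generating set, whose growth rates are dense in $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $q\ge1$ and $r\ge2$, and let $A$ and $B$ be cyclic groups of order $q+1$. The group $(A*B)^r\rtimes\Sym(r)$ is residually finite. We generate it by the adjacent transpositions, the copy of $A$ in the first coordinate and the copy of $B$ in the last coordinate. We claim that the resulting growth rate satisfies
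\[
  q^{2/(r+1)}\le\omega_{q,r}\le q^{2/(r-1)}.
\]
This suffices, because for $\lambda\ge1$ and $q=\lceil\lambda^{r/2}\rceil$ both bounds tend to $\lambda$ as $r\to\infty$.

View the coordinates as particles at the positions $1,\dots,r$, and read a word from left to right. A transposition exchanges two neighbouring particles. A letter from $A$, respectively $B$, is appended to the coordinate currently at position $1$, respectively $r$. Each syllable of a coordinate after the first one requires that particle to travel from one end to the other. So a word of length at most $\ell$ produces coordinates of total syllable length at most $s=r+2\ell/(r-1)$. There are at most $r!\,(2s+2)^rq^s$ such elements, which gives the upper bound.

Let $c$ be the product of $r-1$ adjacent transpositions that carries the particle at position $1$ to position $r$. For non-trivial $a\in A$ and $b\in B$, the word $acb$ has length $r+1$ and appends $ab$ to that particle. The $q^{2m}$ products of $m$ such words are pairwise distinct, which gives the lower bound.
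\end{proof}

\section{Generic elements and acylindrical hyperbolicity}\label{sec:criterion}

Let $T=\bigoplus_{i\ge0}T_i$ be a non-zero graded ring. The degree of an element is the largest $i$ for which its component in $T_i$ is non-zero, and $\deg0=-\infty$. The degree of a matrix is the maximal degree of its entries.

\begin{definition}
An element $z\in T$ of degree $1$, with component $\zeta\in T_1$, is \emph{generic} if for all $i,j\ge0$ the map
\[
  T_i\otimes T_j\to T_{i+j+1},\qquad r\otimes s\mapsto r\zeta s
\]
is injective.
\end{definition}

In this case $\deg(rzs)=\deg r+1+\deg s$ for all $r,s\in T$.

\begin{theorem}\label{thm:criterion}
Let $R$ be the direct limit of ring homomorphisms $R_1\to R_2\to\cdots$, and let $z\in R_1$. Suppose that every $R_n$ has a grading for which the image of $z$ is generic. Then $\EL_2(R)$ is infinite, and it is virtually cyclic or acylindrically hyperbolic.
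\end{theorem}

The homomorphisms need not respect the gradings. We therefore first work in a single graded ring $T$ with a generic element $z$, and prove estimates with absolute constants. Set
\[
  g\defeq\begin{pmatrix}z&1\\1&0\end{pmatrix},\qquad
  J\defeq\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  D\defeq\langle g,J\rangle.
\]
Since the characteristic is $2$, we have $D\le\EL_2(T)$ and $g^{-1}=JgJ$.

\begin{lemma}\label{lem:gate}
Let $A$ be a non-zero matrix over $T$ with two columns, and let $B$ be a non-zero matrix with two rows. There are unique numbers $p_A,\rho_A,p'_B,\rho'_B\in\frac12\Z$ such that
\[
  \deg(Ag^m)=\rho_A+|m-p_A|,\qquad \deg(g^{-m}B)=\rho'_B+|m-p'_B|
\]
for all $m\in\Z$. They satisfy $\rho_A,\rho'_B\ge-\frac12$ and
\[
  \deg(AB)\le\rho_A+\rho'_B+|p_A-p'_B|+1.
\]
If $|p_A-p'_B|>1$, then $\deg(AB)=\rho_A+\rho'_B+|p_A-p'_B|>0$.
\end{lemma}

\begin{proof}
Let $A_1,A_2$ be the columns of $A$ and $B_1,B_2$ the rows of $B$. We have
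\[
  Ag=(A_1z+A_2,\,A_1),\qquad Ag^{-1}=(A_2,\,A_1+A_2z).
\]
Thus $\deg(Ag)=\deg A+1$ if and only if $\deg A_1=\deg A$, and $\deg(Ag^{-1})=\deg A+1$ if and only if $\deg A_2=\deg A$. The analogous statements hold for $B$. Since $AgB=A_1zB_1+A_1B_2+A_2B_1$, we also obtain:
\begin{itemize}
\item[$(*)$] If $\deg(Ag)=\deg A+1$ and $\deg(gB)=\deg B+1$, then $\deg(AgB)=\deg A+1+\deg B$. The same holds with $g^{-1}$ in place of $g$.
\end{itemize}

Applying the first observation to $Ag^m$, we see that $\phi(m)\defeq\deg(Ag^m)$ satisfies
\[
  \max\{\phi(m-1),\phi(m+1)\}=\phi(m)+1.
\]
In particular, $\phi(m-1)\le\phi(m)$ implies $\phi(m+1)=\phi(m)+1$, and symmetrically. As $\phi$ takes values in the non-negative integers, it attains its minimum. It does so at one integer or at two adjacent ones, and it increases with slope $1$ on either side. This gives $p_A$ and $\rho_A$, and the same argument applies to $B$.

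The upper bound follows from $\deg(AB)\le\deg(Ag^m)+\deg(g^{-m}B)$, where $m$ is an integer nearest to $p_A$. If $p'_B-p_A>1$, there is an integer $m$ with $p_A\le m<m+1\le p'_B$. Then $(*)$, applied to $Ag^m$ and $g^{-m-1}B$, gives the claimed equality. If $p_A-p'_B>1$, we use $(*)$ for $g^{-1}$ in the same way.
\end{proof}

Taking $A=1$ shows that $\deg(g^m)=|m|$. Hence $D$ is infinite dihedral. Moreover, the powers of $g$ are linearly independent, so $k[g^{\pm1}]\subseteq M_2(T)$ is a Laurent polynomial ring. Its only units are the powers of $g$.

\begin{lemma}\label{lem:rigid}
Let $\nu\ge0$ and $L\ge2\nu+2$ be integers, and let $h\in M_2(T)$. If $\deg(g^{-j}hg^j)\le\nu$ for $0\le j\le L$, then $h\in k[g^{\pm1}]$.
\end{lemma}

\begin{proof}
Write $h_j\defeq g^{-j}hg^j=\left(\begin{smallmatrix}\alpha_j&\beta_j\\ \beta'_j&\alpha'_j\end{smallmatrix}\right)$. The equation $gh_{j+1}=h_jg$ gives
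\begin{equation}\label{eq:entries}
\begin{gathered}
  z\alpha_{j+1}+\alpha_jz=\beta_j+\beta'_{j+1},\\
  z\beta_{j+1}=\alpha_j+\alpha'_{j+1},\qquad
  \beta'_jz=\alpha_{j+1}+\alpha'_j.
\end{gathered}
\end{equation}
So $\beta_j$ and $\beta'_j$ have degree less than $\nu$ for $0<j<L$. Let $a_j\in T_\nu$ be the component of $\alpha_j$ of degree $\nu$. The first equation gives $\zeta a_{j+1}=a_j\zeta$ for $0\le j<L$, and hence
\[
  a_0\cdot\zeta\cdot\zeta^\nu=\zeta^\nu\cdot\zeta\cdot a_{\nu+1}.
\]
By genericity, $a_0\otimes\zeta^\nu=\zeta^\nu\otimes a_{\nu+1}$. Thus $a_0=\lambda\zeta^\nu$ for some $\lambda\in k$. Since multiplication by $\zeta$ is injective, $a_j=\lambda\zeta^\nu$ for $0\le j\le L$. The sequence $Jh_{L-j}J$ satisfies the same recursion as $h_j$. So there is also $\mu\in k$ such that the component of $\alpha'_j$ of degree $\nu$ is $\mu\zeta^\nu$ for $0\le j\le L$.

We now induct on $\nu$. If $\nu=0$, then $h_1=\diag(\lambda,\mu)$, and the second equation in~\eqref{eq:entries} with $j=0$ gives $\lambda=\mu$. If $\nu\ge1$, the components of degree $\nu$ of $g^\nu$ and $g^{-\nu}$ are $\diag(\zeta^\nu,0)$ and $\diag(0,\zeta^\nu)$. Hence $h_j+\lambda g^\nu+\mu g^{-\nu}$ has degree at most $\nu-1$ for $0<j<L$. By induction $h_1\in k[g^{\pm1}]$, and then $h=h_1$.
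\end{proof}

For $x,y\in\GL_2(T)$ we put
\[
  d(x,y)\defeq\deg(x^{-1}y),\quad
  \pi(x)\defeq p_{x^{-1}},\quad
  \rho(x)\defeq\rho_{x^{-1}},\quad
  \rho'(x)\defeq\rho'_x.
\]
The function $d$ is left-invariant, but it need not be symmetric. Since $x^{-1}x$ has degree $0$, Lemma~\ref{lem:gate} gives $|\pi(x)-p'_x|\le1$. The same lemma then yields
\begin{gather}
  d(x,g^m)=\rho(x)+|m-\pi(x)|,\qquad d(g^m,x)\le\rho'(x)+|m-\pi(x)|+1,\label{eq:axis}\\
  d(x,y)\le\rho(x)+\rho'(y)+|\pi(x)-\pi(y)|+2,\label{eq:upper}\\
  d(x,y)\ge\rho(x)+\rho'(y)+|\pi(x)-\pi(y)|-1\quad\text{if }|\pi(x)-\pi(y)|>2.\label{eq:lower}
\end{gather}

\begin{proposition}\label{prop:projection}
Let $\theta\defeq103$. For all $x,h\in\GL_2(T)$ with $h\notin D$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi(1)=0$, $\pi(gx)=\pi(x)+1$ and $\pi(Jx)=-\pi(x)$.
\item $|\pi(xs)-\pi(x)|\le2$ for every elementary matrix $s$.
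\item $\diam\pi(hD)\le\theta$.
\item $|\pi(x)-\pi(h)|\le\theta$ or $|\pi(h^{-1}x)-\pi(h^{-1})|\le\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplication by $J$ preserves degrees, and $Jg^m=g^{-m}J$. With the definition of $\pi$, this gives (a) and also $\pi(xJ)=\pi(x)$.

For (b), let $c$ be a standard basis column with $sc=c$, and let $B=xc$. Then $x^{-1}B=(xs)^{-1}B=c$ has degree $0$. By Lemma~\ref{lem:gate}, both $\pi(x)$ and $\pi(xs)$ are within distance $1$ of $p'_B$.

We prove (c) with the bound $100$. Put $x_l\defeq hg^l$, so that $\pi(hD)=\{\pi(x_l)\mid l\in\Z\}$ and $d(x_l,x_{l'})=|l-l'|$. By~\eqref{eq:lower}, we have $|\pi(x_{l+1})-\pi(x_l)|\le3$. Suppose that $W\defeq\pi(x_j)-\pi(x_i)>100$. Replacing $h$ by $hJ$ reverses the sequence $\pi(x_l)$, so we may assume $i<j$. Let $l_1$ be the last index in $[i,j]$ with $\pi(x_{l_1})\le\pi(x_i)+2$, and let $l_2$ be the first later index with $\pi(x_{l_2})\ge\pi(x_j)-2$. Then $l_2-l_1>32$. For $l_1<l<l_2$, the inequalities \eqref{eq:lower} and~\eqref{eq:upper} give
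\begin{align*}
  j-i=d(x_i,x_l)+d(x_l,x_j)
  &\ge\rho(x_i)+\rho'(x_l)+\rho(x_l)+\rho'(x_j)+W-2\\
  &\ge j-i+\rho(x_l)+\rho'(x_l)-4.
\end{align*}
So $\rho(x_l)$ and $\rho'(x_l)$ lie in $[-\frac12,\frac92]$. Applying the same two inequalities to $d(x_i,x_l)=l-i$, we get
\[
  |\pi(x_l)-l-m|\le7,\qquad\text{where }m\defeq\pi(x_i)-\rho(x_i)-i\in\Z.
\]
By~\eqref{eq:axis}, the matrix $g^{-l}(g^{-m}h)g^l$ and its inverse have degree at most $13$ for all $l_1<l<l_2$. By Lemma~\ref{lem:rigid}, $g^{-m}h$ is a unit of $k[g^{\pm1}]$. This contradicts $h\notin D$.

For (d), write $d(x,X)\defeq\min_{y\in X}d(x,y)$. Suppose that $|\pi(x)-\pi(h)|>103$. Then $|\pi(x)-\pi(y)|>3$ for all $y\in hD$, so \eqref{eq:lower} and~\eqref{eq:axis} give
\[
  d(x,hD)>\rho(x)+\tfrac12\ge d(x,D).
\]
If also $|\pi(h^{-1}x)-\pi(h^{-1})|>103$, the same argument and left-invariance give $d(x,D)>d(x,hD)$, a contradiction.
\end{proof}

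\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The group $G\defeq\EL_2(R)$ is the direct limit of the groups $\EL_2(R_n)$. Their subgroups $D$ map isomorphically to each other and to a subgroup $D\le G$, so $G$ is infinite. Let $\pi_n$ be the function constructed above for $R_n$. An element $x\in G$ has compatible lifts $x_n\in\EL_2(R_n)$ for large $n$, and any two choices eventually agree. These lifts are products of a fixed number of elementary matrices, so $\pi_n(x_n)$ is bounded by (a) and (b). Let $\pi(x)$ be its limit along a fixed non-principal ultrafilter. Lifts of elements outside $D$ lie outside $D$. Hence $\pi\colon G\to\R$ inherits (a)--(d).

Let $D$ act on $\R$ by $g\cdot t=t+1$ and $J\cdot t=-t$. The space $G\times_D\R$ is a disjoint union of lines, one for each coset $Y=hD$, and we use the same letter for a coset and its line. By (a), the point
\[
  \pi_Y(x)\defeq[h,\pi(h^{-1}x)]
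\]
of this line does not depend on the representative $h$. For a coset $X\ne Y$, let $\pi_Y(X)\defeq\{\pi_Y(x)\mid x\in X\}$. These projections are $G$-equivariant. We verify the projection axioms with $\Theta=12\theta$.

Axiom (P0) follows from (c). By (c) and (d), for $X\ne Y$ and $x\in G$ we have
\begin{equation}\label{eq:behrstock}
  d_Y(X,x)\le2\theta\qquad\text{or}\qquad d_X(Y,x)\le2\theta,
\end{equation}
where $d_Y(X,x)\defeq\diam(\pi_Y(X)\cup\{\pi_Y(x)\})$. Taking $x\in Z$, we see that $d_Y(X,Z)$ and $d_X(Y,Z)$ cannot both exceed $3\theta$. This proves (P1).

For (P2) we adapt the argument for subsurface projections in~\cite[Section~5]{BBF15}. Choose $x_0,\dots,x_r\in G$ with $x_0\in X$ and $x_r\in Z$ such that each $x_i^{-1}x_{i+1}$ is elementary. If $d_Y(X,Z)>12\theta$, then $\pi_Y(x_0)$ and $\pi_Y(x_r)$ are more than $10\theta$ apart. By (b) there is an index $i$ such that the projections of $x_0,x_i,x_r$ to $Y$ are pairwise more than $4\theta$ apart. The same $i$ cannot work for two cosets $Y\ne Y'$. Indeed, two of the three points satisfy the same alternative in~\eqref{eq:behrstock} for the pair $Y,Y'$, so their projections to $Y$ or to $Y'$ are at most $4\theta$ apart. This proves (P2).

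Theorem~\ref{thm:BBF} now provides an action of $G$ on a quasi-tree, in which $g$ translates the line $D$ by $1$. Fix a point $o$ on this line. If $h$ moves $o$ and $g^mo$ by at most $\epsilon$, then the nearest point projection of the line $hD$ to the line $D$ has diameter at least $m-4\epsilon$. For large $m$ this forces $h\in D$. Only finitely many elements of $D$ move $o$ by at most $\epsilon$. So $g$ is WPD, and Theorem~\ref{thm:osin} applies.
\end{proof}

\section{The rings $R(F,N)$}\label{sec:rings}

From now on, $\Gamma$ is a finitely generated perfect group with a finite symmetric generating set $\Sigma\ni1$. Let $F$ be a non-zero finite ring, let $N\ge2$, and put
\[
  \Lambda\defeq F\times M_N(k\Gamma).
\]
We write $f\in\Lambda$ for the identity of $F$, $E_{ij}$ for the matrix units of the second factor, and $e\defeq E_{11}$.

\begin{definition}
The ring $R(F,N)$ is obtained from $\Lambda$ by freely adjoining eight \emph{arrows} $u,v,a,b,y,c_1,c_2,c_3$, subject only to the relations
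\[
  u=fue,\qquad v=evf,\qquad \alpha=e\alpha e\quad\text{for }\alpha\in\{a,b,y,c_1,c_2,c_3\}.
\]
The last six arrows are called \emph{loops}. The projection $\pr\colon R(F,N)\to F$ is the quotient map by the ideal generated by $e$.
\end{definition}

The ring $R=R(F,N)$ is finitely generated. For an arrow $\alpha$, let $\mathsf l(\alpha),\mathsf r(\alpha)\in\{e,f\}$ be the idempotents on its left and right in the relations. Then $R$ is the tensor algebra of the $\Lambda$-bimodule $\bigoplus_\alpha\Lambda\mathsf l(\alpha)\otimes\mathsf r(\alpha)\Lambda$. Explicitly,
\begin{equation}\label{eq:normal}
  R=\Lambda\oplus\bigoplus_{\alpha_1,\dots,\alpha_s}\Lambda\mathsf l(\alpha_1)\otimes\mathsf r(\alpha_1)\Lambda\mathsf l(\alpha_2)\otimes\dots\otimes\mathsf r(\alpha_s)\Lambda.
\end{equation}
The sum runs over all non-empty finite sequences of arrows, and $\lambda_0\otimes\dots\otimes\lambda_s$ stands for $\lambda_0\alpha_1\lambda_1\cdots\alpha_s\lambda_s$.

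We call a surjection $q\colon R\to F'$ onto a finite ring \emph{admissible} if $q(c_1)$ and $q(c_2)$ are nilpotent and $\pr$ factors through $q$.

\begin{lemma}\label{lem:admissible}
If $\Gamma$ is residually finite, then for any finitely many non-zero elements of $R(F,N)$ there is an admissible surjection that kills none of them.
\end{lemma}

\begin{proof}
A basis of $F$ and the elements $\xi E_{ij}$, $\xi\in\Gamma$, yield a basis of $R(F,N)$ via~\eqref{eq:normal}. The given elements involve only finitely many $\xi$. Replace $\Gamma$ by a finite quotient in which these remain distinct. Then factor out all summands in~\eqref{eq:normal} whose sequence of arrows is longer than a sufficiently large bound.
\end{proof}

Let $\mathcal C\subseteq R$ be the subring generated by $F\times M_N(k)$ and $u,v,a,b$. We shall use the elements
\[
  h\defeq ua+\sum_{i=1}^NE_{i1}ab^i\in\mathcal Ce,\qquad
  t\defeq av+\sum_{i=1}^Nb^iaE_{1i}\in e\mathcal C.
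\]
Note that $eh=ab$ and $te=ba$.

Fix an admissible $q\colon R\to F'$ and an integer $M\ge\max\{N,6\}$. We now define a homomorphism
\[
  \varphi\colon R=R(F,N)\longrightarrow R'\defeq R(F',NM).
\]
Objects associated with $R'$ carry a prime, and we view $q$ as a map into $F'\subseteq R'$. We regard a matrix of size $NM$ as an $N\times N$ array of blocks of size $M$. Let $\iota\colon M_N(k\Gamma)\to M_{NM}(k\Gamma)$ be the injective unital homomorphism that sends $\xi E_{ij}$ to the matrix with the block $\diag(\xi,1,\dots,1)$ at position $(i,j)$ and zeros elsewhere. For $\lambda=(\lambda_1,\lambda_2)\in\Lambda$ set
\begin{equation}\label{eq:base}
  \varphi(\lambda)\defeq(q(\lambda),\iota(\lambda_2))\in\Lambda'.
\end{equation}
Thus $\varphi(f)=q(f)$ and $\epsilon\defeq\varphi(e)=q(e)+\sum_{i\le M}E'_{ii}$. Let $P\defeq E'_{12}+E'_{23}+\dots+E'_{M1}$, and list the loops of $R'$ as $\ell'_1,\dots,\ell'_6$. On the arrows we set
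\begin{align*}
  \varphi(u)&\defeq q(u)+q(f)u',\qquad \varphi(v)\defeq q(v)+v'q(f),\\
  \varphi(\alpha)&\defeq q(\alpha)+\epsilon h'\alpha't'\epsilon\qquad\text{for }\alpha\in\{a,b,y\},\\
  \varphi(c_1)&\defeq q(c_1)+P,\qquad \varphi(c_2)\defeq q(c_2)+e',\\
  \varphi(c_3)&\defeq q(c_3)+\sum_{i=1}^N\bigl(q(E_{1i})u'E'_{1i}+E'_{i1}v'q(E_{i1})\bigr)+\sum_{j=1}^6\ell'_jE'_{1j}.
\end{align*}
Each $\varphi(\alpha)$ lies in $\varphi(\mathsf l(\alpha))R'\varphi(\mathsf r(\alpha))$, so $\varphi$ is well defined. By inspection,
\begin{equation}\label{eq:compatible}
  \pr'\circ\varphi=q\qquad\text{and}\qquad\varphi(\mathcal C)\subseteq\mathcal C'.
\end{equation}

\begin{lemma}\label{lem:onto}
The homomorphism $\varphi$ is surjective.
\end{lemma}

\begin{proof}
Since $q(c_1)$ and $q(c_2)$ are nilpotent, suitable powers of $\varphi(c_1)$ and $\varphi(c_2)$ are equal to $P$ and $e'$. So the image contains $E'_{ij}$ for $i,j\le M$. Multiplying by the elements $\varphi(E_{i1})$ and $\varphi(E_{1j})$, we obtain all matrix units of size $NM$, and hence $f'$. As $e'\varphi(\xi e)=\xi e'$ for $\xi\in\Gamma$, the image contains $M_{NM}(k\Gamma)$. It also contains $q(\lambda)=f'\varphi(\lambda)$ for $\lambda\in\Lambda$. Next,
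\[
  e'\varphi(c_3)E'_{j1}=\ell'_j,\qquad
  f'\varphi(c_3)E'_{i1}=q(E_{1i})u',\qquad
  \varphi(u)e'=q(f)u'
\]
for $j\le6$ and $i\le N$. Hence the image contains all loops as well as
\[
  u'=q(f)u'+\sum_{i=1}^Nq(E_{i1})q(E_{1i})u'.
\]
By symmetry it contains $v'$, and therefore $h'$ and $t'$. The defining formulas now show that it contains $q(\alpha)$ for every arrow $\alpha$. Since $q$ is onto, it contains $F'$.
\end{proof}

The arrows $c_1,c_2,c_3$ are responsible for surjectivity. The remaining arrows serve to keep one element generic. Call a ring homomorphism $\psi\colon\mathcal C\to A$ \emph{regular} if it satisfies the following two conditions and their mirror images, in which the order of all products is reversed and $u$ is replaced by $v$.
\begin{enumerate}[label=(R\arabic*)]
\item If $r\in A\psi(f)$ and $r\psi(u)=0$, then $r=0$.
\item If $r,s\in A\psi(e)$ and $r\psi(a)+s\psi(b)=0$, then $r=s=0$.
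\end{enumerate}
The inclusion $\mathcal C\to R$ is regular by~\eqref{eq:normal}.

\begin{lemma}\label{lem:regular}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\psi\colon\mathcal C\to A$ is regular, then the maps $r\mapsto r\psi(h)$ and $r\mapsto\psi(t)r$ are injective on $A$.
\item If $\psi\colon\mathcal C'\to A$ is regular, then so is $\psi\circ\varphi\colon\mathcal C\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $\psi$ from the notation and treat one side only, the other being symmetric.

For (a), suppose that $rh=0$. By (R2), we get $ru=0$ and $\sum_irE_{i1}ab^{i-1}=0$. Repeated use of (R2) gives $rE_{i1}=0$ for all $i$, and (R1) gives $rf=0$. Since $1=f+\sum_iE_{i1}E_{1i}$, we conclude that $r=0$.

For (b), let $r\in Aq(f)\subseteq Af'$ with $r\varphi(u)=0$. Multiplying by $e'$ on the right gives $ru'=0$, so $r=0$. Now let $r,s\in A\epsilon$ with $r\varphi(a)+s\varphi(b)=0$. Multiplying by $e'$ and using $\epsilon e'=e'$ and $t'e'=b'a'$, we get
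\[
  (rh'a'+sh'b')\,b'a'=0.
\]
Three applications of (R2) give $rh'=sh'=0$, and (a) gives $r=s=0$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $R_1\to R_2\to\cdots$ be a sequence of rings $R_n=R(F_n,N_n)$ and homomorphisms of the form $\varphi$. Grade each $R_n$ by the number of occurrences of its arrow $y$. Then the image of $z\defeq hyt\in R_1$ is generic in every $R_n$.
\end{proposition}

\begin{proof}
We index the objects associated with $R_n$ by $n$ and write $\varphi_{m,n}\colon R_m\to R_n$ for the composite maps. Put
\begin{align*}
  \hat h_n&\defeq\varphi_{1,n}(h_1)\varphi_{2,n}(h_2)\cdots h_n\in\mathcal C_ne_n,\\
  \hat t_n&\defeq t_n\cdots\varphi_{2,n}(t_2)\varphi_{1,n}(t_1)\in e_n\mathcal C_n.
\end{align*}
The formula for $\varphi(y)$ and~\eqref{eq:compatible} show by induction that
\[
  \varphi_{1,n}(z)\in\hat h_ny_n\hat t_n+\mathcal C_n.
\]
As $\mathcal C_n$ lies in degree $0$, the component of degree $1$ is $\zeta=\hat h_ny_n\hat t_n$.

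By Lemma~\ref{lem:regular}(b), all the maps $\varphi_{m,n}\colon\mathcal C_m\to R_n$ are regular. By Lemma~\ref{lem:regular}(a), the maps $r\mapsto r\hat h_n$ and $s\mapsto\hat t_ns$ are therefore injective on $T\defeq R_n$. So $r\otimes s\mapsto r\hat h_n\otimes\hat t_ns$ embeds $T_i\otimes T_j$ into $T_ie_n\otimes e_nT_j$. On the latter space, $r\otimes s\mapsto ry_ns$ is injective by~\eqref{eq:normal}, because a sequence of arrows splits uniquely at its $(i+1)$-st occurrence of $y_n$.
\end{proof}

\section{The generating sets in elementary groups}\label{sec:generators}

Let $R=R(F,N)$ and $d\defeq2N$. Using $1=f+\sum_iE_{ii}$ and the matrix units, we view elements of $M_2(R)$ as matrices indexed by the union of the two \emph{halves}
\[
  \{*_1,1,\dots,N\}\qquad\text{and}\qquad\{*_2,N+1,\dots,d\}.
\]
We call $*_1,*_2$ \emph{special} indices and $1,\dots,d$ \emph{ordinary} indices. The entry at $(i,j)$ lies in $p_iRp_j$, where $p_i=f$ for special $i$ and $p_i=e$ for ordinary $i$. For $i\ne j$ and $r\in p_iRp_j$, let $\tau_{ij}(r)$ be the identity matrix with the additional entry $r$ at $(i,j)$. These matrices are additive in $r$ and satisfy
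\begin{equation}\label{eq:steinberg}
  [\tau_{il}(r),\tau_{lj}(s)]=\tau_{ij}(rs)\qquad\text{for distinct }i,l,j.
\end{equation}

Let $K$ be the group generated by all $\tau_{ij}(r)$ for which $i$ or $j$ is ordinary. It contains the permutation matrices $\Sym(d)$, since $(i\;j)=\tau_{ij}(e)\tau_{ji}(e)\tau_{ij}(e)$. For an ordinary index $i$ and $\xi\in\Gamma$, let $\delta_i(\xi)$ be the identity matrix with the entry at $(i,i)$ replaced by $\xi e$. Since $\Gamma$ is perfect, \eqref{eq:whitehead} shows that $\delta_i(\Gamma)\le K$. We put $\delta\defeq\delta_3$. Finally, we regard $\EL_2(F)$ as a group of matrices supported on the two special indices.

\begin{lemma}\label{lem:kernel}
We have $\EL_2(R)=K\rtimes\EL_2(F)$, and $K$ is the kernel of the projection $\EL_2(R)\to\EL_2(F)$. Every normal subgroup of $\EL_2(R)$ that contains $\Alt(d)$ contains $K$.
\end{lemma}

\begin{proof}
The group $\EL_2(R)$ is generated by the $\tau_{ij}(r)$ with $i,j$ in different halves. By~\eqref{eq:steinberg}, a generator $\tau_{ij}(r)$ of $K$ equals
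\begin{equation}\label{eq:commutator}
  [\tau_{il}(r),\tau_{lj}(e)]\qquad\text{or}\qquad[\tau_{il}(e),\tau_{lj}(r)]
\end{equation}
for any ordinary $l\ne i,j$. If $i,j$ lie in the same half, we take $l$ in the other one. Hence $K\le\EL_2(R)$. Conversely, $fRf=F+fReRf$, and $\tau_{*_1*_2}(r)$ and $\tau_{*_2*_1}(r)$ lie in $K$ for $r\in fReRf$ by~\eqref{eq:steinberg}. So $K$ and $\EL_2(F)$ generate $\EL_2(R)$. Conjugation by $\EL_2(F)$ sends a generator of $K$ to a product of at most two generators. The projection kills $K$ and is the identity on $\EL_2(F)$. This proves the first assertion.

Modulo a normal subgroup containing $\Alt(d)$, all $\tau_{ij}(e)$ with ordinary $i\ne j$ coincide. By~\eqref{eq:steinberg} they are then trivial, and by~\eqref{eq:commutator} so is the image of $K$.
\end{proof}

Let $K\le H\le\EL_2(R)$, so that $H=K\rtimes Q$ for some $Q\le\EL_2(F)$. Let $\Omega\subseteq\Gamma$ be finite and symmetric. For large $d$, choose a tree on the vertex set $\{1,\dots,d\}$ that consists of three arms issuing from one vertex, each with at least $d/4$ edges, and whose leaves are $1,2,3$. We define a finite symmetric subset $S\subseteq H$ consisting of four types of elements.

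\begin{itemize}
\item\textbf{Type 1: The edge transpositions.} The transpositions $(i\;j)$ for the edges $\{i,j\}$ of the tree.
\item\textbf{Type 2: The finite part.} The elements of $Q$.
\item\textbf{Type 3: The transvections at the first two leaves.} The elements $\tau_{12}(r)$, where $r$ is a loop or lies in $\Sigma e$, and the elements $\tau_{1*}(vw)$ and $\tau_{*2}(wu)$, where $w\in F$ and $*$ is a special index.
\item\textbf{Type 4: The diagonal matrices at the third leaf.} The elements of $\delta(\Omega)$.
\end{itemize}

\begin{lemma}\label{lem:generates}
The set $S$ generates $H$.
\end{lemma}

\begin{proof}
It suffices to show that $K\le\langle S\rangle$. The elements of type 1 generate $\Sym(d)$. So $\langle S\rangle$ contains the elements of type 3 with $1,2$ replaced by arbitrary distinct ordinary indices. Consider the set of $r\in eRe$ such that $\tau_{ij}(r)\in\langle S\rangle$ for all ordinary $i\ne j$. By~\eqref{eq:steinberg}, it is closed under sums and products and contains $\Sigma e$, the loops and $vFu$. By~\eqref{eq:normal}, these elements generate $eRe$. Again by~\eqref{eq:normal}, $eRf$ is spanned by $(eRe)vF$ and $fRe$ by $Fu(eRe)$. One more application of~\eqref{eq:steinberg} yields the remaining generators of $K$.
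\end{proof}

\section{Proof of Theorem~\ref{thm:estimate}}

We keep the notation of the previous section. Let $V\subseteq eRe$ be the span of $\Sigma e$, the loops and $vFu$. For disjoint sets $I_1,I_2$ of ordinary indices, let $U(I_1,I_2)$ be the set of matrices that have the block form
\[
  \begin{pmatrix}1&X&Z\\0&A&Y\\0&0&1\end{pmatrix}
\]
on the index sets $I_1$, $\{*_1,*_2\}$, $I_2$ and agree with the identity elsewhere. Here $A\in\GL_2(F)$, and the entries of $X$, $Y$, $Z$ lie in $vF$, $Fu$, $V$, respectively. This set is a finite group. There is a constant $c$, depending only on $F$ and $\Sigma$, such that
\begin{equation}\label{eq:order}
  |U(I_1,I_2)|\le\exp(cm^2)\qquad\text{whenever }m\ge1\text{ and }|I_1|,|I_2|\le2m.
\end{equation}

The exponent is quadratic in $m$, and about $m^2$ transpositions suffice to move $m$ different indices to a leaf. So counting at a fixed scale $m$ gains nothing. We shall gain a factor $\log d$ by letting $m$ depend on the word. Let $\mathcal M$ be the set of integers $m$ with $\log d\le m\le d^{1/4}$. We assume that $d$ is so large that
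\begin{equation}\label{eq:large}
  \sum_{m\in\mathcal M}\frac1m\ge\frac{\log d}5,\qquad \sqrt d\,\log d\le N,\qquad d^{1/4}\le\frac d4.
\end{equation}

\begin{lemma}\label{lem:normal-form}
Let $w\in H$ be represented by a word over $S$ of length at most $\ell$. Then there is $m\in\mathcal M$ such that
\[
  w=x_1x'_1\cdots x_rx'_r\,\sigma,\qquad r=\Bigl\lfloor\frac{6\ell}{m^2\log d}\Bigr\rfloor+1,
\]
where $\sigma\in\Sym(d)$ and the other factors satisfy the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\nu$ there are pairwise disjoint sets $I_1,I_2,I_3$ of at most $2m$ ordinary indices each, with $x_\nu\in U(I_1,I_2)$ and $x'_\nu=\prod_{i\in I_3}\delta_i(\xi_{\nu,i})$.
\item The elements $\xi_{\nu,i}$ lie in $\langle\Omega\rangle$, and their word lengths satisfy $\sum_{\nu,i}|\xi_{\nu,i}|_\Omega\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1s_2\cdots$ be the word. Say that a letter of type 1 has \emph{depth} $m$ if it belongs to the $m$-th edge of an arm, counted from the leaf. Let $n_m$ be the number of letters of depth $m$ in the word. Since $\sum_mn_m\le\ell$, the first inequality in~\eqref{eq:large} provides $m\in\mathcal M$ with
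\[
  mn_m\le5\ell/\log d.
\]
Cut the word into consecutive segments, closing a segment as soon as it has $N$ letters in total or $m$ letters of depth $m$. By~\eqref{eq:large}, the number of segments is at most
\[
  \frac{n_m}m+\frac\ell N+1\le\frac{6\ell}{m^2\log d}+1.
\]
After adding empty segments, there are exactly $r$ of them.

Let $\sigma_j$ be the product of the letters of type 1 among $s_1,\dots,s_j$, and let $\sigma$ be the product of all letters of type 1. Then
\[
  w=\Bigl(\prod_j\sigma_js_j\sigma_j^{-1}\Bigr)\sigma,
\]
where the product runs, in order, over the letters of types 2, 3 and 4. Conjugation by $\sigma_j$ fixes the elements of type 2. In the other elements it replaces the indices $1,2,3$ by $\sigma_j(1),\sigma_j(2),\sigma_j(3)$.

Fix a segment. For a leaf $i$, let $I_i$ be the set of all $\sigma_j(i)$ with $j$ in the segment. Let $B_i$ be the set of the $m$ vertices closest to $i$. The set $\sigma_j(B_i)$ changes only at letters of depth $m$, and then it gains at most one new element. Hence $|I_i|\le2m$. For $j,j'$ in the segment, $\sigma_j^{-1}\sigma_{j'}$ is a product of fewer than $N$ edge transpositions. Distinct leaves have distance at least $N$, so this permutation maps no leaf to a different leaf. Thus $I_1,I_2,I_3$ are pairwise disjoint.

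The conjugated letters of types 2 and 3 in the segment lie in $U(I_1,I_2)$. Those of type 4 lie in $\delta_i(\Omega)$ for some $i\in I_3$, and they commute with $U(I_1,I_2)$. Collecting the two kinds of factors in each segment gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
By Lemma~\ref{lem:generates}, the set $S$ generates $H$. Since $\kappa>\omega(\langle\Omega\rangle,\Omega)$, the sum
\[
  \Phi\defeq\sum_{\xi\in\langle\Omega\rangle}\kappa^{-|\xi|_\Omega}
\]
is finite. We count the expressions in Lemma~\ref{lem:normal-form} for a fixed $m$.

There are $d!$ choices for $\sigma$. For each $\nu$ there are at most $(d+1)^{6m}\le\exp(12m^2)$ choices for $I_1,I_2,I_3$, because $\log d\le m$. By~\eqref{eq:order}, there are then at most $\exp(cm^2)$ choices for $x_\nu$. After padding with trivial elements, the $\xi_{\nu,i}$ form a tuple of $2mr$ elements of total length at most $\ell$. Each such tuple contributes at least $\kappa^{-\ell}$ to the expansion of $\Phi^{2mr}$. So there are at most $\kappa^\ell\Phi^{2mr}$ of them.

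Put $c'\defeq12+c+2\log\Phi$, which depends neither on $N$ nor on $H$. We have $m^2r\le6\ell/\log d+d$. Summing over $m\in\mathcal M$, we obtain
\[
  \gamma_H^S(\ell)\le d\cdot d!\cdot\kappa^\ell\exp\Bigl(c'\Bigl(\frac{6\ell}{\log d}+d\Bigr)\Bigr)
\]
for every $\ell$. Taking $\ell$-th roots and letting $\ell\to\infty$ proves the theorem with $C=6c'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The direct sum of the given group and the groups from Lemma~\ref{lem:dense} is countable and residually finite. By Theorem~\ref{thm:perfect}, it embeds into a finitely generated, perfect, residually finite group $\Gamma$. Let $\Omega_1,\Omega_2,\dots$ be the finite symmetric subsets of $\Gamma$. The numbers $\omega_i\defeq\omega(\langle\Omega_i\rangle,\Omega_i)$ are dense in $[1,\infty)$.

We define rings $R_n=R(F_n,N_n)$ inductively, and write $G_n\defeq\EL_2(R_n)$ and $K_n$ for the kernel of $G_n\to\EL_2(F_n)$. Let $F_1\defeq M_2(k)$ and $N_1\defeq2$, and enumerate the countable ring $R_1$ as $r_1,r_2,\dots$. Given $R_n$, we make two choices, in this order.
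\begin{enumerate}[label=(\roman*)]
\item By Lemma~\ref{lem:admissible}, choose an admissible $q_n\colon R_n\to F_{n+1}$ that kills none of the non-zero images of $r_1,\dots,r_n$ in $R_n$.
\item By Theorem~\ref{thm:estimate}, choose $M\ge\max\{N_n,6\}$ so large that the following holds for $N_{n+1}\defeq N_nM$. For every $i\le n$, every group between $K_{n+1}$ and $G_{n+1}$ has a finite generating set that contains $\delta(\Omega_i)$ and has growth rate at most $\omega_i+1/n$.
\end{enumerate}
Let $\varphi_n\colon R_n\to R_{n+1}$ be the homomorphism associated with $q_n$ and $M$. Let $R$ be the direct limit, and put
\[
  G\defeq\EL_2(R).
\]
By Lemma~\ref{lem:onto}, all the maps $R_n\to R$ and $G_n\to G$ are onto.

\smallskip
\emph{Property $(T)$.} The ring $R$ is finitely generated. Like $R_1$, it contains a system of $2\times2$ matrix units whose diagonal members sum to $1$. So $R\cong M_2(R_0)$, where $R_0$ is generated by the entries of finitely many generators of $R$. The commutator relation between elementary matrices gives $\EL_2(M_2(R_0))=\EL_4(R_0)$. By Theorem~\ref{thm:EJ}, $G$ is a Kazhdan group.

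\smallskip
\emph{Acylindrical hyperbolicity.} By Proposition~\ref{prop:generic}, Theorem~\ref{thm:criterion} applies to $R$. An infinite Kazhdan group is not virtually cyclic, so $G$ is acylindrically hyperbolic.

\smallskip
\emph{Residual finiteness.} The projection $\pr_n\colon R_n\to F_n$ factors through $q_n=\pr_{n+1}\circ\varphi_n$. By induction it factors through every $R_m$ with $m\ge n$, and hence through $R$. If $r_i$ has non-zero image in $R$, then by (i) it has non-zero image in $F_{i+1}$. So $R$ embeds into $\prod_nF_n$, and $G$ embeds into $\prod_n\EL_2(F_n)$.

\smallskip
\emph{The embedding.} By~\eqref{eq:base} and the injectivity of $\iota$, the map $R_n\to R$ is injective on $M_{N_n}(k\Gamma)$. Hence, for every $n$, the composite of $\delta\colon\Gamma\to G_n$ with $G_n\to G$ is injective. In particular, $G$ contains the given group.

\smallskip
\emph{The growth rates.} Let $H\le G$ have finite index $j$, and let $H_n\le G_n$ be its preimage. The normal core of $H_n$ has index at most $j!$. For large $n$ it therefore contains the simple group $\Alt(2N_n)$. By Lemma~\ref{lem:kernel}, we then have $K_n\le H_n$.

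Fix $i$. For large $n$, let $S_n\subseteq H$ be the image of the generating set of $H_{n+1}$ provided by (ii). Then $S_n$ generates $H$ and contains the image of $\Omega_i$ under an embedding of $\Gamma$. Since growth rates do not increase in quotients,
\[
  \omega_i\le\omega(H,S_n)\le\omega_i+1/n.
\]
So the closure of $\Xi(H)$ contains every $\omega_i$, and it is therefore $[1,\infty)$.

Finally, the acylindrically hyperbolic group $G$ contains a non-abelian free subgroup~\cite{Osi16}, and hence so does $H$. Thus $1\notin\Xi(H)$, and $H$ has non-uniform exponential growth.
\end{proof}

\begin{remark}
We do not obtain a finitely presented group, and we do not know whether a finitely presented, residually finite, acylindrically hyperbolic Kazhdan group can have non-uniform exponential growth. Also, the generating sets used above grow with $n$, whereas those in~\cite{SS26a} have bounded size.
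\end{remark}

\end{document}
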